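\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\begin{center}
{\Large\bf A short proof of the minimum degree theorem for\\[1mm]
minimal $k$-factor-critical claw-free graphs}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
A graph with more than $k$ vertices is $k$-factor-critical if deleting any $k$
of them leaves a graph with a perfect matching, and it is minimal if no proper
spanning subgraph has this property. J. Guo, Q. Li, F. Lu and H. Zhang proved
that a minimal $k$-factor-critical claw-free graph has minimum degree $k+1$.
We give a short proof for all $k\geq 1$ that quotes only Tutte's theorem. It
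examines a smallest vertex set that can be cut off by $k$ vertices and at most
one edge. The same tools give their lower bound on the number of vertices of
degree $k+1$ in the $(k+1)$-connected case.

\section{Introduction}

Graphs are finite and have no loops or parallel edges, and $k$ is always a
positive integer. A {\em perfect matching} of a graph is a set of disjoint edges
covering all its vertices. Following O. Favaron \cite{F} and Q. Yu \cite{Y}, we
call a graph $G$ with $n>k$ vertices {\em $k$-factor-critical} if $G-X$ has a
perfect matching for each set $X$ of $k$ vertices. The cases $k=1$ and $k=2$
give the {\em factor-critical} and the {\em bicritical} graphs. Such a graph is
{\em minimal} if it ceases to be $k$-factor-critical whenever an edge is deleted.

If $G$ is $k$-factor-critical, then $n-k$ is even. Also, no vertex can be
isolated by deleting $k$ others, so the minimum degree $\delta(G)$ is at least
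$k+1$. O. Favaron and M. Shi \cite{FS} asked whether minimality forces equality,
and Z. Zhang, T. Wang and D. Lou \cite{ZWL} recorded the question as a
conjecture.

\begin{conj}[\cite{FS,ZWL}]\label{conj}
Every minimal $k$-factor-critical graph has a vertex of degree $k+1$.
\end{conj}

The cases $k=1$ and $n-k\in\{2,4,6\}$ were settled in \cite{FS}. A graph is
{\em claw-free} if none of its vertices has three pairwise nonadjacent
neighbors. J. Guo, Q. Li, F. Lu and H. Zhang \cite{GLLZ} established the
conjecture for these graphs, and the aim of this paper is a simpler proof of
their theorem.

\begin{thm}[\cite{GLLZ}]\label{main1}
If $G$ is claw-free and minimal $k$-factor-critical, then $\delta(G)=k+1$.
\end{thm}

They also found at least $\frac{k-1}{2k}n$ vertices of degree $k+1$ when
$k\geq2$ and $G$ is $(k+1)$-connected. We recover this result in the following
sharper form, which is a special case of a theorem of H. Lu, X. Luo and X. Ma
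\cite{LLM}.

\begin{thm}[\cite{GLLZ,LLM}]\label{main2}
If a claw-free minimal $k$-factor-critical graph on $n$ vertices is
$(k+1)$-connected, then the number of its vertices of degree $k+1$ is at least
$\frac{kn+2}{2k+1}$, and hence exceeds $\frac{k-1}{2k}n$.
\end{thm}

More is known for small $k$. See H. Zhou, M. Guo and X. Wang \cite{ZGW} for
claw-free minimal factor-critical and bicritical graphs, and G. Chen and Y. Ma
\cite{CM} and X. Feng \cite{Fe} for vertices of degree three in minimal bricks.

Conjecture \ref{conj} has recently been proved for all graphs by X. Zhao
\cite{Z} and by H. Lu, X. Luo and X. Ma \cite{LLM}, so we know of three earlier
proofs of Theorem \ref{main1}. The one in \cite{GLLZ} chooses a smallest
{\em odd} component cut off by $k$ vertices and {\em exactly} one edge. The
graph may have $k$-vertex cuts that this choice does not control, and the
resulting configuration is excluded through nine claims and a third cut. The
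proofs in \cite{LLM,Z} compare two vertex cuts that may each leave arbitrarily
many components. When $G$ has a $k$-vertex cut, they also complete it to a
clique in an auxiliary graph, and need a further argument to transfer the
minimality of $G$ to that graph.

Our simplification is to choose a smallest set, {\em of either parity}, that is
cut off by $k$ vertices and {\em at most} one edge. The $k$-vertex cuts then
take part in the minimization, and a single comparison of two cuts suffices
(Lemma \ref{small}). No auxiliary graph is needed. The proof uses claw-freeness
and does not give the general results of \cite{LLM,Z}.

The other ideas are borrowed, although we prove everything that we use apart
from Tutte's theorem. Lemma \ref{twin} is the part that we need of the division
of edges into two types in \cite[Lemma 3.2 and Proposition 3.6]{GLLZ}, and its
proof is a shortened form of the argument there. Comparing a smallest side with
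a second cut is the method of R. Halin \cite{H} and W. Mader \cite{M1} for
minimally $k$-connected graphs. Claim \ref{descent} in Section 4 is the usual
argument for W. Mader's theorem on cycles of critical edges \cite{M2}.

Section 2 collects the elementary tools. Theorem \ref{main1} is proved in
Section 3, and Theorem \ref{main2} in Section 4.

\section{Some preliminaries}

For a vertex $x$ of $G$, we write $d(x)$ for its degree and $N[x]$ for the set
consisting of $x$ and its neighbors. An edge {\em leaves} a vertex set if
exactly one of its ends is in the set. Components are identified with their
vertex sets, and $c_o(H)$ counts the components of odd order in a graph $H$.

Tutte's theorem \cite{T} says that $H$ has a perfect matching if and only if
$c_o(H-Y)\leq|Y|$ for all $Y\subseteq V(H)$. Applying it to $G-X$ for every
$k$-set $X$ gives the following well-known form.

\begin{thm}[\cite{F,T,Y}]\label{tutte}
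A graph $G$ with more than $k$ vertices is $k$-factor-critical if and only if
$c_o(G-S)\leq |S|-k$ for all $S\subseteq V(G)$ with $|S|\geq k$.
\end{thm}

\begin{defi}
A {\em near-separation} of $G$ is a triple $(A,S,B)$ of disjoint sets with union
$V(G)$ such that $A$ and $B$ are nonempty, $|S|\leq k$, and at most one edge
joins $A$ to $B$. The sets $A$ and $B$ are its {\em sides}, and the edge between
them, if there is one, is its {\em crossing edge}. By a side or a crossing edge
of $G$ we mean one that belongs to some near-separation of $G$.
\end{defi}

The first lemma slightly extends the fact that $k$-factor-critical graphs are
$k$-connected \cite{F,Y}.

\begin{lem}\label{order}
Every near-separation $(A,S,B)$ of a $k$-factor-critical graph $G$ has $|S|=k$.
\end{lem}

\begin{proof}
Suppose that $|S|<k$. Moving vertices into $S$ while keeping both sides
nonempty, we may assume that $|S|=k-1$. Then $|A|+|B|$ is odd, say with $|A|$
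odd. Choose $b\in B$ so that no edge joins $A$ to $B\setminus\{b\}$. After
deleting the $k$ vertices of $S\cup\{b\}$, no edge leaves the odd set $A$. So
there is no perfect matching, a contradiction.
\end{proof}

The second lemma is the standard count for two opposite corners.

\begin{lem}\label{corner}
Let $(A,S,B)$ and $(C,T,D)$ be near-separations of a $k$-factor-critical graph,
and put
$$U=(A\cap T)\cup(S\cap T)\cup(S\cap C),\qquad
W=(B\cap T)\cup(S\cap T)\cup(S\cap D).$$

{\rm (i)} Apart from the crossing edges of these two near-separations, every
edge leaving $A\cap C$ has an end in $U$, and every edge leaving $B\cap D$ has
an end in $W$.

{\rm (ii)} $|U|+|W|=2k$.

{\rm (iii)} If $|U|\geq k$ and $B\cap D=\emptyset$, then
$|D|\leq|A\setminus C|$.
\end{lem}

\begin{proof}
An edge leaving $A\cap C$ that is neither of the crossing edges ends in
$(A\cup S)\cap(C\cup T)=(A\cap C)\cup U$. Together with the same observation
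for $B\cap D$, this gives (i). By Lemma \ref{order}, $|U|+|W|=|S|+|T|=2k$, which
is (ii). In (iii), the inequality $|U|\geq|S|$ means $|A\cap T|\geq|S\cap D|$,
so
$$|D|=|A\cap D|+|S\cap D|\leq|A\cap D|+|A\cap T|=|A\setminus C|.$$
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main1}}

We need two lemmas. Only the first uses claw-freeness and minimality.

\begin{lem}\label{twin}
Let $G$ be claw-free and minimal $k$-factor-critical. Suppose that the edge
$e=xy$ is not a crossing edge and that neither $x$ nor $y$ is a cut vertex. Then
$N[y]=N[x]$, and $y$ is the only neighbor of $x$ with this property.
\end{lem}

\begin{proof}
Since $G-e$ is not $k$-factor-critical, Theorem \ref{tutte} gives a set $S$ with
$|S|\geq k$ and $c_o(G-e-S)>|S|-k$. Take a smallest such $S$, and let $H=G-e-S$.
By parity and Theorem \ref{tutte},
$$c_o(H)\geq|S|-k+2>c_o(G-S).$$
Hence $x$ and $y$ lie in different components $O_x$ and $O_y$ of $H$. The only
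edge of $G-S$ leaving $O_x$ is $e$, which is not a crossing edge, so $|S|>k$.

Let $s\in S$. If $s$ had neighbors in at most two components of $H$, then at
least $|S|-k$ odd components of $H$ would remain components of
$G-e-(S\setminus\{s\})$, contrary to the choice of $S$. So $s$ has neighbors in
at least three components. Since $G$ is claw-free and $e$ is its only edge
between components of $H$, any three neighbors of $s$ in different components
include both $x$ and $y$. Therefore $s$ is adjacent to $x$, to $y$ and to a
vertex of a third component, and it has no other neighbor in $O_x\cup O_y$.

This holds for all $s\in S$, and $x$ and $y$ are not cut vertices, so
$O_x=\{x\}$ and $O_y=\{y\}$. Thus $N[x]=N[y]=S\cup\{x,y\}$, while every vertex
of $S$ has a neighbor outside this set.
\end{proof}

\begin{lem}\label{small}
Let $A$ be a side of minimum cardinality in a $k$-factor-critical graph $G$.
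Then

{\rm (i)} no crossing edge of $G$ has both ends in $A$;

{\rm (ii)} no cut vertex of $G$ lies in $A$.
\end{lem}

\begin{proof}
Fix a near-separation $(A,S,B)$.

(i) Suppose that the crossing edge $f$ of a near-separation $(C,T,D)$ has both
ends in $A$. Then $A\cap C$ and $A\cap D$ are nonempty. At most one vertex of
$A$ has a neighbor in $B$, so after exchanging $C$ and $D$ if necessary, no edge
joins $A\cap C$ to $B$. Define $U$ and $W$ as in Lemma \ref{corner}.

By Lemma \ref{corner}(i), $f$ is the only edge of $G-U$ leaving $A\cap C$. But
$A\cap C$ is smaller than $A$, so it is not a side. Hence $|U|>k$, and $|W|<k$
by Lemma \ref{corner}(ii).

Since $f$ has no end in $B$, at most one edge of $G-W$ leaves $B\cap D$.
Moreover, $A$ is disjoint from $(B\cap D)\cup W$. As $|W|<k$, Lemma \ref{order}
forces $B\cap D=\emptyset$. Now Lemma \ref{corner}(iii) gives
$|D|\leq|A\setminus C|<|A|$, contrary to the choice of $A$.

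(ii) Suppose that $x\in A$ is a cut vertex. By Lemma \ref{order}, $k=|S|=1$. The
graph $G-A$ is connected, since a component missing $S$ would be left by at most
one edge of $G$, contrary to the same lemma. So some component of $G-x$ lies in
$A\setminus\{x\}$, and it is a side smaller than $A$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
We know that $\delta(G)\geq k+1$. Suppose that $\delta(G)\geq k+2$. Let $A$ be a
side of minimum cardinality, or let $A=V(G)$ if $G$ has no near-separation. Then
$A$ contains no cut vertex, and no crossing edge has both ends in $A$. This is
Lemma \ref{small} in the first case, and is immediate in the second.

Some vertex $x\in A$ has two distinct neighbors $y,z\in A$. This is clear if
$A=V(G)$. Otherwise take a near-separation $(A,S,B)$. A vertex that forms a side
by itself has degree at most $k+1$, so $|A|\geq2$. Hence some $x\in A$ has no
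neighbor in $B$, and it has at least $d(x)-k\geq2$ neighbors in $A$.

Lemma \ref{twin} applies to both $xy$ and $xz$. It gives $N[y]=N[x]=N[z]$, which
contradicts the uniqueness in that lemma. \hfill$\square$

\section{Proof of Theorem \ref{main2}}

When the graph is $(k+1)$-connected, Lemmas \ref{corner} and \ref{twin} show
that its vertices of degree greater than $k+1$ induce a forest.

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}
Let $G$ be the graph, $V_1$ its set of vertices of degree $k+1$, and
$V_2=V(G)\setminus V_1$. Suppose that $G$ has a cycle $Q=v_1v_2\cdots v_tv_1$
with all vertices in $V_2$.

\begin{claim}\label{allcross}
Every edge of $Q$ is a crossing edge.
\end{claim}

\noindent Proof of Claim \ref{allcross}.
Suppose that $xy\in E(Q)$ is not, and let $z$ be the other neighbor of $x$ on
$Q$. Since $G$ has no cut vertex, Lemma \ref{twin} gives $N[y]=N[x]\neq N[z]$.
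By the same lemma, $xz$ is the crossing edge of a near-separation $(A,S,B)$, say
with $x\in A$ and $z\in B$. Being adjacent to both $x$ and $z$, the vertex $y$
lies in $S$. Like $x$, it has no neighbor in $B\setminus\{z\}$. This set is
nonempty because $d(z)\geq k+2$. So the $k$ vertices of
$(S\setminus\{y\})\cup\{z\}$ separate it from $x$, although $G$ is
$(k+1)$-connected. \hfill$\square$

\begin{claim}\label{descent}
Let $u,v,w$ be consecutive vertices of $Q$, and let $(A,S,B)$ and $(C,T,D)$ be
near-separations with $v\in A\cap C$, $u\in B$ and $w\in D$. Then $|D|<|A|$.
\end{claim}

\noindent Proof of Claim \ref{descent}.
The two crossing edges are $uv$ and $vw$. Define $U$ and $W$ as in
Lemma \ref{corner}. If $A\cap C=\{v\}$, then $k+2\leq d(v)\leq|U|+2$. Otherwise
$U\cup\{v\}$ separates $(A\cap C)\setminus\{v\}$ from $u$, and so has at least
$k+1$ vertices. In both cases $|U|\geq k$, whence $|W|\leq k$.

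A near-separation has at most one crossing edge, so $u\notin D$ and $w\notin B$.
Thus none of $u,v,w$ lies in $B\cap D$, and every edge leaving $B\cap D$ has an
end in $W$. As $v\notin W$ and $G$ is $(k+1)$-connected, $B\cap D=\emptyset$.
Lemma \ref{corner}(iii) gives $|D|\leq|A\setminus C|<|A|$. \hfill$\square$

\medskip
Read subscripts modulo $t$. By Claim \ref{allcross}, for each $i$ we can fix a
near-separation with crossing edge $v_{i-1}v_i$. Let $A_i$ be its side
containing $v_i$. Claim \ref{descent} gives $|A_{i+1}|<|A_i|$ for every $i$,
which is impossible. Hence $V_2$ induces a forest.

If $V_2=\emptyset$, the bound is clear. Otherwise at most $|V_2|-1$ edges have
both ends in $V_2$, and counting the edges between $V_1$ and $V_2$ yields
$$(k+1)|V_1|\geq(k+2)|V_2|-2(|V_2|-1)=k(n-|V_1|)+2.$$
Therefore $|V_1|\geq\frac{kn+2}{2k+1}>\frac{k-1}{2k}n$. \hfill$\square$

\end{document}
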